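\documentclass[12pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\U}{\mathbf{1}}
\newcommand{\AB}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Kernels of Hilbert Module Maps:\\A Simpler Counterexample%
\thanks{MSC 2020: 46L08. Keywords: Hilbert modules, bounded functionals,
orthogonal complement, infinite simplex.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Kaad and Skeide discovered that the kernel of a nonzero bounded functional on a
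Hilbert module can have zero orthogonal complement. We give a short elementary
proof, in which the coefficients of the functional are just the coordinate
functions on an infinite simplex.
\end{abstract}

\section{Introduction}

For a subset $S$ of a Hilbert module $E$ over a $C^*$-algebra $\cB$, write
\[
S^\perp~:=~\{x\in E\colon\AB{s,x}=0\text{ for all }s\in S\}.
\]
In a Hilbert space, $S^\perp=\{0\}$ means that $S$ is total, so bounded
functionals are determined by their values on $S$. In a Hilbert module, such a
set need not generate a dense submodule. One may still ask whether the
consequence survives:
\begin{itemize}
\item[]
Must a bounded right linear map $\Phi\colon E\to\cB$ be zero as soon as it
vanishes on a subset with zero complement?
\end{itemize}
Kaad and Skeide \cite[Theorem 1.1]{KS23} showed that it need not be. The aim of
this note is a simpler proof of their theorem, which we state together with the
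additional properties they record for their example.

\begin{thm}[Kaad and Skeide]\label{main}
There are a separable unital commutative $C^*$-algebra $\cB$, a bounded right
linear map $\Phi$ from the standard Hilbert $\cB$-module $E$ onto $\cB$, and a
full closed submodule $F$ of $E$ with
\[
F~\subset~\ker\Phi~\ne~E
\qquad\text{and}\qquad
F^\perp~=~\{0\}.
\]
Consequently, $(\ker\Phi)^{\perp\perp}=E\ne\ker\Phi$.
\end{thm}

The original proof works over $C[0,1]$ and has two stages. First, the indicator
function of $[0,q)$ is expanded into a series of squares of continuous
functions, which gives a functional with a singularity at $q$. Then countably
many of these functionals, for a dense set of points $q$, are added with weights
on a doubly indexed direct sum. Manuilov \cite[Section 5]{Man22} adapts the same
two stages to another coefficient algebra, and Frank and Ivanescu
\cite[Section 5]{FI26} analyse them as a pattern for further examples. As these
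papers and \cite[Section 5]{Man24} make clear, the task is to find a functional
whose product with a nonzero element of $\cB$ is never represented by a vector.

From \cite{KS23} we keep the general form $b\mapsto b_0+\sum_n\tau_nb_n$ of the
functional, and the evident vectors $e_0\tau_n-e_n$ in its kernel. Our
contribution is a choice of $\cB$ for which both stages are unnecessary. All we
need is that the partial sums of the positive functions $\tau_n$ are uniformly
bounded, and that $\norm{\tau_nf}\to0$ forces $f=0$. At a single point this is
easy to arrange.

\begin{ex}
The unit sequences $\delta_n=(0,\dots,0,1,0,\dots)$ tend to $0$ coordinatewise.
Let $\tau_n$ be the $n$th coordinate function on the compact space
$\{0,\delta_1,\delta_2,\dots\}$. For a continuous function $f$ we have
$\norm{\tau_nf}=|f(\delta_n)|$, so $\norm{\tau_nf}\to0$ forces $f(0)=0$.
\end{ex}

We simply pass to the closed convex hull of this space. It contains small copies
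of the example near each of its points, so $f$ has to vanish everywhere. (The
idea of taking a compact convex set of sequences as a base space is old: Dixmier
and Douady \cite{DD63} use the weakly compact unit ball of $\ell^2$ to build a
nontrivial continuous field of Hilbert spaces.)

The proof in Section 2 uses nothing about Hilbert modules beyond the
definitions. In Section 3 we recover the application to hereditary subalgebras
from \cite{KS23}.

\section{The counterexample}

Let $\N=\{1,2,\dots\}$, and equip
\[
X~:=~\Bigl\{t\in[0,1]^\N\colon\sum_{n=1}^\infty t_n\le1\Bigr\}
\]
with the topology of coordinatewise convergence. The closed conditions
$t_1+\dots+t_N\le1$ define $X$ inside $[0,1]^\N$, so $X$ is convex, compact and
metrizable. Hence $\cB:=C(X)$ is separable, unital and commutative. Denote by
$\tau_n\in\cB$ the coordinate function $t\mapsto t_n$.

Let $E$ be the standard Hilbert $\cB$-module. It consists of the sequences
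$b=(b_0,b_1,\dots)$ in $\cB$ for which $\sum_nb_n^*b_n$ converges in norm, with
inner product $\AB{a,b}=\sum_na_n^*b_n$ and unit vectors $e_0,e_1,\dots$. In
particular, every $b\in E$ satisfies $\norm{b_n}\le\norm{b}$ and
$\norm{b_n}\to0$. Put
\[
\Phi(b)~:=~b_0+\sum_{n=1}^\infty\tau_nb_n.
\]
Since $\sum_{n\ge N}t_n|b_n(t)|\le\sup_{n\ge N}\norm{b_n}$ for all $t\in X$, the
series converges uniformly, and $\Phi\colon E\to\cB$ is a right linear map of
norm at most $2$. It is onto, because $\Phi(e_0)=\U$.

So $F:=\ker\Phi$ is a proper closed submodule. It contains the vectors
\[
\zeta_n~:=~e_0\tau_n-e_n\qquad(n\in\N),
\]
and it is full, because $\AB{\zeta_1,\zeta_1}=\tau_1^2+\U$ is invertible. The
following lemma therefore completes the proof of Theorem \ref{main}.

\begin{lem}
$F^\perp=\{0\}$.
\end{lem}

\begin{proof}
Let $b\in F^\perp$. From $\AB{\zeta_n,b}=0$ we get $b_n=\tau_nb_0$ for all
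$n\in\N$, so it suffices to show that $b_0=0$. Fix $t\in X$ and
$0<\varepsilon<1$. The point
\[
t^{(n)}~:=~(1-\varepsilon)t+\varepsilon\delta_n~\in~X
\]
has $n$th coordinate at least $\varepsilon$, whence
\[
\varepsilon\,|b_0(t^{(n)})|~\le~|b_n(t^{(n)})|~\le~\norm{b_n}~\longrightarrow~0.
\]
As $t^{(n)}\to(1-\varepsilon)t$ coordinatewise, continuity gives
$b_0((1-\varepsilon)t)=0$. Letting $\varepsilon\to0$, we find $b_0(t)=0$.
\end{proof}

\begin{rem}
The theorem does not prescribe $\cB$, but a reader who prefers the algebra
$\cB=C[0,1]$ of \cite{KS23} can also have a short argument, independent of the
one above. Let $(q_n)_{n\in\N}$ be dense in $[0,1]$, and consider the closed
submodule
\[
G~:=~\{b\in E\colon b_n(q_n)=0\text{ for all }n\in\N\}
\]
of the standard $C[0,1]$-module $E$. Apart from the free coordinate $b_0$, this
is the module that Manuilov \cite[proof of Theorem 4.1]{Man24} uses as a
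nonessential submodule that \emph{does} determine all functionals on $E$. We
take it as the ambient module instead.

The bounded functional $\Psi(b):=\sum_{n\ge0}2^{-n}b_n$ on $G$ sends $e_0$ to
$\U$. With $h_n(t):=t-q_n$, its kernel contains $(2^{-n}e_0-e_n)h_n$. If $b\in G$
is orthogonal to these vectors, then $b_n=2^{-n}b_0$ away from $q_n$, and by
continuity at $q_n$ too. So $b_0$ vanishes at every $q_n$, and $b=0$.

To make this second example standard, use Kasparov's stabilization theorem
\cite{Kas80}: the direct sum of a countably generated Hilbert module and the
standard module is unitarily isomorphic to the standard module. Since $G$ is
separable, $G\oplus E\cong E$. The extension of $\Psi$ by zero has the kernel
$\ker\Psi\oplus E$, which is full and has zero complement.
\end{rem}

\section{An application}

Kaad and Skeide derive the following result \cite[Theorem 3.1]{KS23} by means of
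tensor products. It can also be read off from the partial sums of $\Phi$.

\begin{thm}[Kaad and Skeide]
Some $C^*$-algebra $\cA$ has a hereditary $C^*$-subalgebra $\cC$ such that
$a\cC\ne\{0\}$ for every nonzero $a\in\cA$, although $\cC$ acts degenerately in
every faithful representation of $\cA$.
\end{thm}

\begin{proof}
Take $E$, $\Phi$ and $F$ over $C(X)$ as in the proof of Theorem \ref{main}, and
write $xy^*$ for the operator $z\mapsto x\AB{y,z}$. Let $\cA:=\cK(E)$ be the
closed linear span of all these operators, and let $\cC$ be the closed linear
span of those with $x,y\in F$. Then $\cC$ is a $C^*$-subalgebra with
$\cC\cA\cC\subset\cC$, hence hereditary. If $a\cC=\{0\}$, then
$(ax)(ax)^*=a(xx^*)a^*=0$, and so $ax=0$, for all $x\in F$. Thus
$a^*E\subset F^\perp=\{0\}$, that is, $a=0$.

The vectors $v_N:=e_0+\sum_{n=1}^Ne_n\tau_n$ satisfy $\norm{v_N}^2\le2$ and
$\AB{v_N,x}\to\Phi(x)$ for all $x\in E$. So the operators $a_N:=e_0v_N^*$ form a
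bounded sequence in $\cA$ with $a_Nc\to0$ for all $c\in\cC$. On the other hand,
$a_Np=p$ for the nonzero projection $p:=e_0e_0^*$. If $\pi$ is a representation
of $\cA$ in which $\cC$ acts nondegenerately, then $\pi(a_N)\to0$ strongly. From
$\pi(p)=\pi(a_N)\pi(p)$ we get $\pi(p)=0$, so $\pi$ is not faithful.
\end{proof}

\end{document}
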